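\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Po}{\mathcal P}
\newcommand{\Tr}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\lbrace #1\rbrace}

\begin{document}
\title[Lattices of Regions of Unbounded Dimension]{Lattices of Regions of Rank Four Have Unbounded Order Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real hyperplane arrangements of rank four whose posets of regions are lattices of arbitrarily large order dimension.
Thus the rank, which equals the dimension for the weak orders of types A, B and D and for the lattices of supersolvable arrangements, gives no bound on the dimension of a general lattice of regions.
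Four is the smallest rank in which this happens.
The arrangements are obtained from a coloring game played with oriented lines in the plane, by lifting the tree of a winning strategy into space.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For a central arrangement $\A$ of real hyperplanes and a region $B$, let $\Po(\A,B)$ be the poset of regions~\cite{Edelman}, in which regions are compared by the sets of hyperplanes separating them from $B$.
We call it a \emph{lattice of regions} when it is a lattice.
The order dimension $\dim(P)$ of a finite poset $P$ is the least number of chains whose product contains $P$ as an induced subposet.

\begin{theorem}
\label{main}
For every $d$ there is a central arrangement $\A$ in $\reals^4$, with a region $B$, such that $\Po(\A,B)$ is a lattice of order dimension greater than $d$.
The order dimension of lattices of regions of rank $n$ is bounded if and only if $n\le 3$.
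\end{theorem}

Bj\"orner, Edelman and Ziegler~\cite{BEZ} found two general sources of lattices of regions: simplicial arrangements, and supersolvable arrangements with a canonical base region.
Reading~\cite{ReadingLattice} proved that in the supersolvable case the dimension equals the rank, extending Flath's theorem~\cite{Flath} on the weak order of type A.
In~\cite{ReadingDim} he obtained the same equality in type D and gave bounds for the exceptional Coxeter groups.
He later suggested that equality might hold for all simplicial arrangements~\cite[Problem~9.3]{ReadingChapter}.
Poliakova~\cite{Poliakova} recently disproved this in types $H_4$ and $E_6$, noting that Segovia had independently found an obstruction in $H_4$.
She reports computer calculations giving dimension $4$ for $F_4$, $5$ for $H_4$, $8$ for $E_6$, and $10$ or $11$ for $E_7$.

These results leave open whether the dimension of a lattice of regions is bounded by any function of the rank.
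The largest value previously exhibited in rank four appears to be five.
For arbitrary posets of regions the question is trivial, since a base region with $k$ facets produces a standard example of dimension $k$ \cite[Proposition~3.1]{ReadingDim}.
A lattice of regions of rank four, however, contains no standard example of dimension five (see Section~\ref{comments}).

The Hasse diagram of $\Po(\A,B)$ is the graph of a zonotope, oriented by a linear functional.
Segovia~\cite[Question~5.5]{Segovia} asked whether a lattice obtained in this way from a polytope has the same dimension as the polytope.
Poliakova's examples show that the two numbers can differ.
By Theorem~\ref{main}, their difference is unbounded already for four-dimensional zonotopes.
Our arrangements are not simplicial, so we do not settle Poliakova's question~\cite[Question~2]{Poliakova} of whether the dimension is bounded for simplicial arrangements of a given rank.
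The theorem shows that such a bound cannot follow from the lattice property alone.

Theorem~\ref{main} comes from a general construction.
An \emph{admissible tree} $\Tr$ is a rooted tree with an oriented line and two points of the plane at each node, subject to a convexity condition along each branch.
It determines a graph $G(\Tr)$ on its nodes.
The definitions are in Sections~\ref{diagrams} and~\ref{game}.

\begin{theorem}
\label{realize}
For every admissible tree $\Tr$ there is a lattice of regions of rank four whose order dimension is at least the chromatic number $\chi(G(\Tr))$.
\end{theorem}

To make $\chi(G(\Tr))$ large we use Burling's recursion~\cite{Burling}, in the on-line form given by Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter and Walczak~\cite{Pawlik}.
The passage from a strategy to a graph is also taken from~\cite{Pawlik}, and is developed in~\cite{KW}.
Burling's graphs have been used in a similar role to obstruct embeddings of CAT(0) cube complexes into products of trees~\cite{CH}.
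The difficulty specific to arrangements is that a hyperplane cannot be confined to the place where it is wanted.
It meets every other hyperplane, and each unwanted intersection may destroy the lattice property.

Section~\ref{arr} contains the preliminaries, a criterion for the lattice property, and the bound in rank three.
Section~\ref{diagrams} introduces admissible diagrams of lines, and Section~\ref{game} uses them to build admissible trees of large chromatic number.
Theorem~\ref{realize} is proved in two steps.
In Section~\ref{lift} we lift a tree to a family of planes which forms a lattice over the unit square, and in Section~\ref{complete} we complete that family to a central arrangement.

\section{Arrangements, lattices and order dimension}
\label{arr}

This section fixes notation and collects the order-theoretic tools.
Arrangements are finite, and \emph{regions} are the open connected components of the complement.
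The set of hyperplanes separating a region $R$ from $B$ is $S(R)$, and $R\le R'$ in $\Po(\A,B)$ means $S(R)\subseteq S(R')$.
The map $R\mapsto -R$ reverses this order.
A subset of a poset is \emph{order-convex} if it contains every element lying between two of its elements.

Our lower bound on dimension is the standard one (see~\cite{FT}).

\begin{lemma}
\label{color}
Let $G$ be a graph, and for each vertex $v$ let $a_v\not\le b_v$ be elements of a finite poset $P$.
If $a_u\le b_v$ and $a_v\le b_u$ for every edge $uv$, then $\dim(P)\ge\chi(G)$.
\end{lemma}
\begin{proof}
Embed $P$ in a product of chains, and color $v$ by a coordinate $\eta$ with $\eta(b_v)<\eta(a_v)$.
If adjacent vertices $u,v$ had the same color $\eta$, we would have $\eta(b_v)<\eta(a_v)\le\eta(b_u)<\eta(a_u)\le\eta(b_v)$.
\end{proof}

The following criterion is used in both steps of the construction.
Families of sets are always ordered by containment.

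\begin{lemma}
\label{fibers}
Let $L$ be a finite lattice.
For each $E\in L$ let $F_E$ be a nonempty family of subsets of a fixed finite set.
Suppose that:
\begin{enumerate}
\item[(i)] Each $F_E$ is a lattice.
\item[(ii)] If $E_1\le E\le E_2$, $I\in F_{E_1}$, $K\in F_{E_2}$ and $I\subseteq K$, then $I\subseteq J\subseteq K$ for some $J\in F_E$.
\item[(iii)] If $E'$ covers $E$, then each member of $F_E$ has a least superset in $F_{E'}$, and each member of $F_{E'}$ has a greatest subset in $F_E$.
\end{enumerate}
Then $\set{(E,I):E\in L,\ I\in F_E}$ is a lattice under the componentwise order.
\end{lemma}
\begin{proof}
Given $E_1\le E$ and $I\in F_{E_1}$, take least supersets successively along a saturated chain from $E_1$ to $E$.
This produces a superset $I^E\in F_E$ of $I$.
Applying (ii) at each step shows that $I^E\subseteq K$ whenever $I\subseteq K\in F_{E'}$ and $E'\ge E$.
Dually, if $E'\ge E$, each $K\in F_{E'}$ has a greatest subset $K_E$ in $F_E$.

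Given $(E_1,I_1)$ and $(E_2,I_2)$, put $E=E_1\vee E_2$ and let $J$ be the join of $I_1^E$ and $I_2^E$ in $F_E$.
Then $(E,J)$ is an upper bound.
If $(E',K)$ is any upper bound, then $E'\ge E$, and $K$ contains $I_1^E$ and $I_2^E$.
Hence $K_E$ contains both, and $J\subseteq K_E\subseteq K$.
Thus joins exist, and meets exist by the dual argument.
\end{proof}

Let $T$ be a finite set of affine functions on a real vector space $V$.
We call them \emph{sheets} and identify them with their graphs in $V\times\reals$.
For $Z\subseteq V$, let $F(Z)$ be the family of all sets
\[\set{\psi\in T:\psi(p)<y},\]
where $p\in Z$ and $(p,y)$ lies on no sheet.
For $I\subseteq K\subseteq T$ put
\[\Omega(I,K)=\set{p\in V:\psi(p)<\psi'(p)\text{ for all }\psi\in I,\ \psi'\in T-K}.\]
This set is open and convex.
It meets $Z$ if and only if some $J\in F(Z)$ satisfies $I\subseteq J\subseteq K$.

The next lemma is an instance of classical facts about planar lattices~\cite{BFR}.
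We include a direct proof, whose second half uses the binary maps of~\cite{ReadingDim}.

\begin{lemma}
\label{planar}
If $Z$ is a nonempty convex subset of a line, then $F(Z)$ is a lattice of dimension at most two.
\end{lemma}
\begin{proof}
Represent each $I\in F(Z)$ by a point $P_I$ of the vertical strip $Z\times\reals$.
Since $F(Z)$ contains $\emptyset$ and $T$, it is a lattice provided that, whenever $I,I',K,K'\in F(Z)$ and $I\cup I'\subseteq K\cap K'$, some member lies between $I\cup I'$ and $K\cap K'$.
We may assume that $I,I'$ are incomparable, that $K,K'$ are incomparable, and that $P_I$ and $P_K$ lie to the left of $P_{I'}$ and $P_{K'}$ respectively.

Consider the path which rises vertically to $P_I$, goes straight to $P_{K'}$, and then rises vertically again.
Form a second such path through $P_{I'}$ and $P_K$.
Along either path the set of sheets strictly below the moving point increases.
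The paths exchange sides, so they have a common point.
The set $J\in F(Z)$ of sheets strictly below that point is comparable to each of $I,I',K,K'$.
It is not properly contained in both $I$ and $I'$, because the two initial rays are disjoint.
As $I$ and $I'$ are incomparable, it follows that $J\supseteq I\cup I'$.
Similarly $J\subseteq K\cap K'$.

For the dimension, list the sheets by slope.
Reading indicator vectors as binary numbers, forward and backward, gives two order-preserving maps.
Suppose $I\not\subseteq K$.
If $K\subset I$, both maps are larger at $I$.
Otherwise the sheets in $I-K$ and those in $K-I$ cross the segment $P_IP_K$ in opposite senses, so their slopes lie on opposite sides of its slope.
Hence one of the two maps is larger at $I$ than at $K$.
\end{proof}

The following crude bound suffices to show that rank four is needed.

\begin{proposition}
\label{three}
A lattice of regions of rank at most three has dimension at most five.
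\end{proposition}
\begin{proof}
The cases of rank one and two are immediate, so let $\A$ have rank three in $\reals^3$.
Let $H$ be a wall of $B$, and let $R_0$ be the region with $S(R_0)=\set{H}$.
Choose coordinates $(x,y,z)$ so that $H$ is $z=0$, the region $B$ lies in $z>0$, and $(0,-1,0)$ is in the relative interior of the facet of $B$ on $H$.
The other hyperplanes are graphs of functions of $(x,z)$.
Applying Lemma~\ref{planar} over the line $z=1$ shows that $[B,-R_0]$ has dimension at most two, and hence so does $[R_0,-B]$.
Record $R\wedge(-R_0)$, $R\vee R_0$, and whether $H\in S(R)$.
This embeds the lattice in the product of these two intervals and a two-element chain, because $R=R\vee R_0$ if $H\in S(R)$, and $R=R\wedge(-R_0)$ otherwise.
\end{proof}

\section{Admissible diagrams}
\label{diagrams}

In this section we define the planar condition which will guarantee the lattice property, and give an operation that preserves it.

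We work in the strip $\reals\times[0,1]$ with coordinates $(x,t)$, and call $t$ the \emph{time}.
A \emph{line} $\ell$ is the graph $x=\lambda(t)$ of an affine function, and $\ell(t)$ is its point at time $t$.
An \emph{oriented line} is a function $\varphi=\pm(x-\lambda(t))$.
A list of lines is \emph{generic} if the lines are distinct, no three meet in the strip, and no two meet on its boundary.
A \emph{diagram} $\Delta$ is a finite generic list of oriented lines.

The \emph{phase} $\rho(p)$ of a point is $0$ if $t=0$, is $1$ if $0<t<1$, and is $2$ if $t=1$.
For a point $p$ of the strip lying on no line of $\Delta$, put
\[\Delta(p)=\bigl(\rho(p),\ \set{\varphi\in\Delta:\varphi(p)>0}\bigr).\]
The values of this map are the \emph{cells} of $\Delta$, and they are ordered componentwise.
We identify a cell with the convex set of points at which it occurs.

A line $\ell$ is \emph{admissible for} $\Delta$ if the list $(\Delta,\ell)$ is generic and, for each of the two open sides of $\ell$, the cells of $\Delta$ meeting that side form an order-convex set.
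A diagram is \emph{admissible} if each of its lines is admissible for the diagram formed by the preceding lines.
A small perturbation of a generic list does not change its set of cells.
Consequently admissibility is an open condition.

If $(\Delta,\ell)$ is generic, a \emph{crossing time} of $\ell$ is a time at which it meets some $\varphi\in\Delta$.
The crossing is \emph{upward} if $\varphi(\ell(t))$ is increasing in $t$.
A \emph{probe} for $\Delta$ is a pair $(\ell,r)$ such that:
\begin{itemize}
\item $\ell$ is admissible for $\Delta$, and $r\in(0,1)$ is not a crossing time;
\item every crossing after $r$ is upward, and so is the last crossing before $r$, if there is one.
\end{itemize}
This too is an open condition.
For a probe, $\Delta(\ell(t))$ is weakly increasing for $t\ge r$, wherever it is defined.

All of our diagrams are assembled from copies of the diagram $\Gamma=(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$, where
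\[\gamma_1=x-5t+1,\qquad \gamma_2=1-x,\qquad \gamma_3=x-2,\qquad \gamma_4=x-3.\]
Let $m$ be the line $x=5t-\frac12$.

\begin{lemma}
\label{gadget}
The diagram $\Gamma$ is admissible, and $(m,\frac35)$ is a probe for $\Gamma$.
\end{lemma}
\begin{proof}
Write $i$ for $\gamma_i$.
From left to right, the cells of $\Gamma$ in phase $0$ have positive sets $2$, $12$, $1$, $13$, $134$.
Those in phase $2$ have positive sets $2$, $\emptyset$, $3$, $34$, $134$.
In phase $1$ each of $2$, $\emptyset$, $3$, $34$ occurs both with and without $1$.
For each line, the table lists the cells of the diagram of preceding lines which lie entirely on one side of it.
\[
\begin{array}{c|l|l}
\text{line}&\text{entirely to the left}&\text{entirely to the right}\\ \hline
\gamma_1&\text{none}&\text{none}\\
\gamma_2&(0,\emptyset)&(2,\set{1})\\
\gamma_3&\text{cells containing }2&(2,\set{1})\\
\gamma_4&\text{cells not containing }3&(2,\set{1,3})\\
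m&\text{cells not containing }1&\text{cells of phase $0$ not containing }2
\end{array}
\]
Each entry is an order ideal or an order filter in the relevant poset of cells, so its complement is order-convex.
Finally, $m$ crosses $\gamma_2,\gamma_3,\gamma_4$ at times $\frac3{10},\frac12,\frac7{10}$, and the last two crossings are upward.
\end{proof}

Now let $(\ell,r)$ be a probe for an admissible diagram $\Delta$, with $\ell$ given by $x=\lambda(t)$.
Let $J=[j_0,j_1]\subseteq[r,1)$ be an interval of positive length containing no crossing time.
To \emph{insert $\Gamma$ along $\ell$ during $J$}, we carry the five full lines $\gamma_1,\dots,\gamma_4,m$, with their orientations, by the affine map
\[(X,\tau)\longmapsto(\lambda(t)+\eps X,\ t),\qquad t=j_0+\tau(j_1-j_0),\]
where $\eps>0$.
Let $\Delta'$ consist of $\Delta$ followed by the images of $\gamma_1,\dots,\gamma_4$.
Let $\ell'$ be the image of $m$, and put $r'=j_0+\frac35(j_1-j_0)$.

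\begin{lemma}
\label{insert}
For all sufficiently small $\eps$, the diagram $\Delta'$ is admissible and $(\ell',r')$ is a probe for $\Delta'$.
\end{lemma}
\begin{proof}
The five new lines tend to $\ell$ as $\eps\to0$.
They meet one another only at times interior to $J$, inside the cell $R$ of $\Delta$ which contains $\ell(J)$.
Hence $(\Delta',\ell')$ is generic.

For a cell $E$ of $\Delta$ meeting $\ell$, let $\sigma(E)$ be $0$, $1$ or $2$ according as $E$ comes before $R$, equals $R$, or comes after $R$ along $\ell$.
We claim that $\sigma$ is order-preserving.
The line $\ell$ enters $R$ either from phase $0$ or by an upward crossing of some $\varphi$.
In the latter case $\varphi$ is negative on all cells with $\sigma=0$ and positive on all cells with $\sigma\ge1$.
In both cases, no cell with $\sigma\ge1$ is below a cell with $\sigma=0$.
Likewise $\ell$ leaves $R$ into phase $2$ or by an upward crossing, so no cell with $\sigma=2$ is below a cell with $\sigma\le1$.
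This proves the claim.

Fix $0\le i\le4$, let $\Gamma_i=(\gamma_1,\dots,\gamma_i)$, and let $n$ be the next of the five lines.
Let $I_-$ and $I_+$ be the positive sets of $\Gamma_i$ far to the left and far to the right.
Before $J$ the five lines are in the same order as at $\tau=0$, and after $J$ they are in the same order as at $\tau=1$.
Therefore, for small $\eps$, the cells obtained by appending the image of $\Gamma_i$ to $\Delta$ are the following pairs $(E,I)$:
\begin{itemize}
\item $E$ is entirely to the left of $\ell$ and $I=I_-$;
\item $E$ is entirely to the right of $\ell$ and $I=I_+$;
\item $E$ meets $\ell$ and $(\sigma(E),I)$ is a cell of $\Gamma_i$.
\end{itemize}
Cells of the first two kinds lie to the left and to the right of the image of $n$, respectively.
A cell of the third kind meets the same sides of the image of $n$ as $(\sigma(E),I)$ does of $n$.

Suppose $(E_1,I_1)\le(E,I)\le(E_2,I_2)$, and the outer two cells meet the left side of the image of $n$.
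Then $E_1$ and $E_2$ meet the left side of $\ell$, and so does $E$, because $\ell$ is admissible.
If $E$ is entirely to the left of $\ell$, there is nothing more to check.
Otherwise put $\sigma_k=\sigma(E_k)$ if $E_k$ meets $\ell$, and $\sigma_k=\sigma(E)$ if it does not.
Since $I_-$ occurs in every phase,
\[(\sigma_1,I_1)\le(\sigma(E),I)\le(\sigma_2,I_2)\]
are cells of $\Gamma_i$, and the outer two meet the left side of $n$.
By Lemma~\ref{gadget} the middle one does too.
The same argument applies to the right side, so each new line is admissible.

The last crossing of $\ell'$ before $r'$ is its upward crossing of the image of $\gamma_3$.
After $r'$ it crosses the image of $\gamma_4$, and then the lines which $\ell$ crosses after $J$.
All of these crossings are upward.
\end{proof}

\section{A coloring game}
\label{game}

In this section we construct admissible trees whose graphs have large chromatic number.

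An \emph{admissible tree} is a finite rooted tree $\Tr$ in which each node $v$ carries an oriented line $\varphi_v$ and two points $p_v,q_v$ of phase $1$, called its \emph{marks}.
We require that the lines on the path from the root to $v$, including $\varphi_v$, form an admissible diagram $\Delta_v$, that the marks of $v$ lie on no line of $\Delta_v$, and that $\varphi_v(p_v)>0>\varphi_v(q_v)$.

A pair $(p,q)$ of points of phase $1$ \emph{catches} $v$ if neither point lies on a line of $\Delta_v$ and
\[\Delta_v(p)\le\Delta_v(q_v),\qquad \Delta_v(p_v)\le\Delta_v(q).\]
This is an open condition on $(p,q)$.
The graph $G(\Tr)$ joins $v$ to a proper descendant $u$ whenever $(p_u,q_u)$ catches $v$.

Two players, Builder and Painter, produce one branch of such a tree.
In each round Builder appends a line and its marks, subject to the requirements above.
Painter then colors the new line, avoiding the colors of the earlier lines caught by its marks.

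We will use the following consequence of the definition of a probe.
\begin{itemize}
\item[$(*)$] Let $(\ell,r)$ be a probe for the current diagram, and let $r\le r_1\le s_1\le s<1$, where $s$ is not a crossing time.
Then every line caught by $(\ell(r_1),\ell(s_1))$ is caught by $(\ell(r),\ell(s))$.
\end{itemize}

\begin{lemma}
\label{strategy}
Let $(\ell,r)$ be a probe for the current diagram, let $r<s<1$ with no crossing time in $[r,s]$, and let $U$ be an open set of lines containing $\ell$.
For each $k\ge0$, in at most $4(2^k-1)$ rounds Builder can reach a diagram having a probe $(\ell',r')$ such that:
\begin{enumerate}
\item[(i)] $\ell'\in U$, $r<r'<s$, and $s$ is not a crossing time of $\ell'$;
\item[(ii)] the lines caught by $(\ell'(r'),\ell'(s))$ carry at least $k$ colors.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=0$, take $\ell'=\ell$ and any $r'\in(r,s)$.
Assume the statement for $k$.

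Builder first applies it to $\ell,r,s,U$.
This gives a probe $(\ell_1,r_1)$ and a set $X_1$ of lines, carrying at least $k$ colors, which is caught by $(\ell_1(r_1),\ell_1(s))$.
Choose an open set $U_1\subseteq U$ containing $\ell_1$ such that $(n(r_1),n(s))$ catches all of $X_1$ for every $n\in U_1$.
Choose $r<r_0<s_0<r_1$ so that $\ell_1$ has no crossing time in $[r_0,r_1]$.
Then $(\ell_1,r_0)$ is a probe.

Builder now applies the statement to $\ell_1,r_0,s_0,U_1$.
This gives a probe $(\ell_2,r_2)$ and a set $X_2$, carrying at least $k$ colors, which is caught by $(\ell_2(r_2),\ell_2(s_0))$.
After a small perturbation of $\ell_2$ we may assume that $s$ is not a crossing time.
By $(*)$, the pair $(\ell_2(r_2),\ell_2(s))$ catches $X_1\cup X_2$.
If this set carries at least $k+1$ colors, we are done.

Otherwise $X_1$ and $X_2$ carry the same $k$ colors.
Insert $\Gamma$ along $\ell_2$ during an interval $J\subseteq(s_0,r_1)$, obtaining a probe $(\ell',r')$ by Lemma~\ref{insert}.
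For small $\eps$ this probe satisfies (i), and $\ell'\in U_1$.
Builder plays the four inserted lines, giving the first three any legal marks.
For the fourth line $v$, take $q_v=\ell'(r')$.
Take $p_v$ at time $r_2$, to the right of all the inserted lines and within distance $O(\eps)$ of $\ell_2(r_2)$.
Then $\varphi_v(p_v)>0>\varphi_v(q_v)$.

As $\eps\to0$, the marks tend to $\ell_2(r_2)$ and $\ell_2(r')$.
By $(*)$ they catch $X_2$ when $\eps$ is small.
Thus Painter gives $v$ a color which does not occur on $X_1$.

The pair $(\ell'(r'),\ell'(s))$ catches $X_1$, by $(*)$ and the choice of $U_1$.
It also catches $v$.
The first of the two required inequalities is an equality.
For the second, $p_v$ and $\ell'(s)$ both lie to the right of the four inserted lines.
On the older lines they have the signs of $\ell_2(r_2)$ and $\ell_2(s)$, and the positive set increases along $\ell_2$ between these two points.
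Hence $k+1$ colors are caught.
The number of rounds is at most $8(2^k-1)+4=4(2^{k+1}-1)$.
\end{proof}

\begin{proposition}
\label{tree}
For every $d\ge2$ there is an admissible tree $\Tr$, with at most $d^{\,2^{d+3}}$ nodes, such that $\chi(G(\Tr))>d$.
\end{proposition}
\begin{proof}
Fix a strategy given by Lemma~\ref{strategy} for $k=d+1$, starting from the empty diagram.
Restrict Painter to the colors $1,\dots,d$.
Then every play ends, in fewer than $2^{d+3}$ rounds, with a line that Painter cannot color.

The nodes of $\Tr$ are the positions which can arise just after a move of Builder, and each carries the line and marks just played.
The children of a node correspond to Painter's legal replies.
If $G(\Tr)$ had a proper coloring with $d$ colors, Painter could always reply with the color of the current node.
This is impossible.
\end{proof}

\section{Lifting a tree into space}
\label{lift}

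In this section we replace each line of an admissible tree by a nearly horizontal plane.
Different branches occupy disjoint horizontal layers, so that over a bounded domain they do not interact.

Let $Q=[0,1]^2$, with interior $Q^\circ$, and let $C$ be the cross $(\reals\times[0,1])\cup([0,1]\times\reals)$.
An affine function of $(x,t)$ is \emph{monotone} if its two partial derivatives are both positive or both negative.
For a finite set $T$ of sheets over $\reals^2$, the \emph{seam} of a pair of sheets with nonconstant difference is the line on which they agree.
Let $L(T)$ be the set of pairs
\[\bigl(\rho(p),\ \set{\psi\in T:\psi(p)<y}\bigr),\]
where $p\in Q$ and $(p,y)$ lies on no sheet, ordered componentwise.
We identify each element of $L(T)$ with the set of points at which it occurs.
The elements of phase $1$ form an interval isomorphic to $F(Q^\circ)$.

\begin{proposition}
\label{sheets}
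For every admissible tree $\Tr$ there is a finite nonempty set $T$ of sheets with the following properties.
\begin{enumerate}
\item[(a)] The difference of two distinct sheets is monotone, unless both are constant.
\item[(b)] No seam meets the left or right side of $Q$. Seams of different pairs meet in $C$ only at points of $Q^\circ$.
\item[(c)] Seams of different pairs have the same direction only if each pair consists of the same nonconstant sheet and a constant sheet.
\item[(d)] $L(T)$ is a lattice.
\item[(e)] $\dim F(Q^\circ)\ge\chi(G(\Tr))$.
\end{enumerate}
\end{proposition}

We first put the tree in a convenient position.
After a small perturbation, the list of all its lines is generic.
Apply the map
\[(x,t)\longmapsto(1-\delta-(1-2\delta)t+\kappa x,\ t),\]
choosing first $\delta>0$ and then $\kappa>0$ small.
All marks now lie in $Q^\circ$.
Each line, extended to the whole plane, has negative slope, misses the left and right sides of $Q$, and meets $C$ only within $[0,1]\times[-2\delta,1+2\delta]$.
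The times at which two lines meet are unchanged, and none equals $0$ or $1$.
So, for small $\delta$, two lines meet in $C$ only at points of $Q^\circ$.
Write $\varphi_v=\pm(x+\mu_vt-\nu_v)$.
By one more perturbation we make the $\mu_v$ algebraically independent over $\mathbb Q$.

Let $Q^+=[-1,2]^2$, and let the norm of an affine function be the sum of the absolute values of its coefficients.
Choose $\theta>0$ so that the following hold for all affine functions $\varphi'_v$ with $\|\varphi'_v-\varphi_v\|<2\theta$.
\begin{enumerate}
\item[(1)] Replacing each $\varphi_w$ by $\varphi'_w$ changes neither the set of cells of $\Delta_v$, all of which occur in $Q$, nor the values $\Delta_v(p_v)$ and $\Delta_v(q_v)$, for any $v$.
\item[(2)] Each $\varphi'_v$ is monotone. Its zero line misses the left and right sides of $Q$ and meets $C$ only within $Q^+$. For $u\ne v$, the zero lines of $\varphi'_u$ and $\varphi'_v$ meet in $C$ only at points of $Q^\circ$.
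\end{enumerate}

We now construct $T$, together with an open interval $Y_v$ for each node.
Begin with the constant sheets $0$ and $1$, and give the root the interval $(0,1)$.
Process the nodes in a linear order in which parents precede children.
At a node $v$ with $k$ children, let $c_v$ be the midpoint of $Y_v$, choose $\eps_v>0$ as described below, and add the sheet
\[\psi_v=c_v-\eps_v\varphi_v.\]
Also add constant sheets $c_{v,0}<\dots<c_{v,k}$ from the interval $(c_v-\theta\eps_v,\ c_v+\theta\eps_v)$.
Give the $i$th child the interval $(c_{v,i-1},c_{v,i})$.

Once $\eps_v$ is chosen, fix a bounded set $D_v$ containing every zero in $C$ of every function $\varphi'+e$ with $\|\varphi'-\varphi_v\|\le\theta$ and $e\in[-1/\eps_v,1/\eps_v]$.
Such a set exists because these functions form a compact family of monotone functions.
The number $\eps_v$ is chosen algebraically independent of the slopes $\mu_u$ and of the earlier $\eps_w$, and so small that:
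\begin{enumerate}
\item[(3)] $c_v\pm\theta\eps_v\in Y_v$, and $\eps_v\|\varphi_v\|<\theta\eps_w$ for every earlier node $w$.
\item[(4)] The values of $\psi_v$ on $Q^+$, and on $D_w$ for every earlier node $w$, lie in $Y_v$.
\end{enumerate}
The intervals $Y_v$ are nested along each branch, and they are disjoint for nodes not on a common branch.
The next three lemmas prove Proposition~\ref{sheets}.

\begin{lemma}
The set $T$ satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{lemma}
\begin{proof}
Consider a pair of sheets which are not both constant.
Its \emph{leader} is the earliest node $v$ such that $\psi_v$ belongs to the pair.
The other sheet $\psi$ is either a constant $c$, or is $\psi_u$ for a later node $u$, in which case put $c=c_u$.
By (3),
\[\psi-\psi_v=\eps_v(\varphi'+e),\qquad \|\varphi'-\varphi_v\|<\theta,\qquad e=(c-c_v)/\eps_v.\]
This proves (a), and shows that the seam meets $C$ only within $D_v$.

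Call the pair \emph{inner} if $\psi$ was added at $v$ or at a descendant of $v$, and \emph{outer} otherwise.
For an inner pair $|e|<\theta$, so (2) applies to its seam.
For an outer pair, $\psi$ is a constant outside $Y_v$, or is $\psi_u$ with $Y_u\cap Y_v=\emptyset$.
By (4), the seam of an outer pair therefore misses $Q^+$, and misses $D_w$ for each $w$ earlier than $v$.
In particular no seam meets the left or right side of $Q$.

Suppose $p\in C$ lies on the seams of two different pairs.
If these have the same leader, then three sheets agree at $p$, and the two other than the leading sheet form a pair with a later leader.
So in every case $p$ lies on seams with leaders $w$ and $v$, where $w$ is earlier than $v$.
Then $p\in D_w$, so the pair led by $v$ is inner.
Hence $p\in Q^+$, so the pair led by $w$ is also inner.
Now (2) gives $p\in Q^\circ$, proving (b).

The gradients $\mp\eps_v(1,\mu_v)$ of the nonconstant sheets have algebraically independent coordinates.
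Thus no two segments with endpoints among these gradients and the origin are parallel, which is (c).
\end{proof}

\begin{lemma}
\label{window}
The poset $L(T)$ is a lattice.
\end{lemma}
\begin{proof}
We follow the order of construction.
Initially $L(\set{0,1})$ is a product of two chains.
Let $T'$ be the set of sheets present before $v$ is processed, and assume that $L(T')$ is a lattice.
For $E\in L(T')$, let $F_E$ consist of the sets of new sheets which occur below points of $E$.
We apply Lemma~\ref{fibers} to these families.

The endpoints of $Y_v$ belong to $T'$.
So each $E$ lies below, inside or above the layer $Q\times Y_v$, and this position is weakly increasing on $L(T')$.
The only sheets of $T'$ which can meet the layer are the $\psi_w$ for proper ancestors $w$ of $v$.
At a fixed height $y$ we have
\[y-\psi_w=\eps_w(\varphi_w+e_w),\qquad e_w=(y-c_w)/\eps_w,\]
and $|e_w|<\theta$ when $y\in Y_v$ and $w$ is a proper ancestor of $v$.
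By (1), the elements inside the layer form a copy of the poset of cells of the diagram preceding $\varphi_v$ in $\Delta_v$.
Moreover, each of them contains points at every height in $Y_v$.

Encode a set of new sheets below a point as $(i,j)$, where $i\in\set{0,\dots,k+1}$ counts the constant sheets and $j\in\set{0,1}$ records $\psi_v$.
Below the layer $F_E=\set{(0,0)}$, and above it $F_E=\set{(k+1,1)}$.
Let $E$ be inside the layer, corresponding to a planar cell $R$.
By (3) and (4), both $(0,0)$ and $(k+1,1)$ occur in $E$, at heights near the ends of $Y_v$.

For $i\le k$, we claim that $(i,1)$ occurs in $E$ exactly when $R$ meets the positive side of $\varphi_v$.
Each value of $i$ is attained at a height with $|e_v|<\theta$, so (1) gives sufficiency.
Conversely, at a point of type $(i,1)$ with $i\le k$ we have $e_v<\theta$ and $\varphi_v+\max(e_v,0)>0$, so (1) gives necessity.
In the same way, for $i\ge1$, the type $(i,0)$ occurs exactly when $R$ meets the negative side of $\varphi_v$.
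Put
\[F^+=\set{(0,0)}\cup\set{(i,1):0\le i\le k+1},\qquad
F^-=\set{(i,0):0\le i\le k+1}\cup\set{(k+1,1)}.\]
Then $F_E$ is $F^+$, $F^-$ or $F^+\cup F^-$, according as $R$ meets only the positive side, only the negative side, or both.

All of these families are closed under union and intersection, which gives condition (i).
Each contains the full set unless $E$ is below the layer, and contains the empty set unless $E$ is above it.
Condition (iii) follows.

For (ii), let $E_1\le E\le E_2$ and $I\subseteq K$ be given.
If $E$ is outside the layer, or if $E$ is inside and one of $E_1,E_2$ is outside, then the empty set or the full set serves as $J$.
Suppose all three are inside.
If $F_E=F^+\cup F^-$, take $J=I$.
If $F_E=F^+$, then admissibility of $\varphi_v$ implies that the cells corresponding to $E_1$ and $E_2$ do not both meet its negative side.
Hence $F_{E_1}$ or $F_{E_2}$ equals $F^+$, and we take $J=I$ or $J=K$ accordingly.
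The case $F_E=F^-$ is symmetric.
\end{proof}

\begin{lemma}
The dimension of $F(Q^\circ)$ is at least $\chi(G(\Tr))$.
\end{lemma}
\begin{proof}
For a node $v$ with $k$ children, choose a point over $p_v$ with height in $(c_v-\theta\eps_v,\ c_{v,0})$, and a point over $q_v$ with height in $(c_{v,k},\ c_v+\theta\eps_v)$.
Let $a_v$ and $b_v$ be the sets of sheets below these two points.
If $w$ is $v$ or an ancestor of $v$, then (1) shows that $\psi_w\in a_v$ exactly when $\varphi_w(p_v)>0$, and that $\psi_w\in b_v$ exactly when $\varphi_w(q_v)>0$.
In particular $\psi_v\in a_v-b_v$.

Let $u$ be a descendant of $v$ adjacent to it in $G(\Tr)$.
We check that $a_v\subseteq b_u$ and $a_u\subseteq b_v$.
For $\psi_v$ and the sheets $\psi_w$ of its ancestors, this is the statement that $(p_u,q_u)$ catches $v$.
The other sheets added at $v$ or its descendants take values in $[c_{v,0},c_{v,k}]$ over $Q$, so none is in $a_v$ and all are in $b_v$.
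Each remaining sheet misses the layer $Q\times Y_v$, which contains all four points, so it lies in all four sets or in none.
Lemma~\ref{color} now applies.
\end{proof}

\section{Completion to a central arrangement}
\label{complete}

Far from $Q$ the sheets leave their layers and cross one another.
In this section we control those crossings with a grid of vertical hyperplanes that avoids $Q^\circ$.

\begin{proposition}
\label{completion}
If a nonempty set $T$ satisfies \textup{(a)--(d)} of Proposition~\ref{sheets}, then $F(Q^\circ)$ is an interval in a lattice of regions of rank four.
\end{proposition}

By (b), an intersection point of two seams either lies in $Q^\circ$ or has both coordinates outside $[0,1]$.
Choose a finite set $X\subseteq\reals-(0,1)$ containing $0$, $1$, and both coordinates of each intersection point of the second kind.
Put $h=|X|$.
The lines $x=a$ and $t=a$, for $a\in X$, cut the plane into open rectangles $E_{ij}$, some unbounded, where $0\le i,j\le h$ and the indices increase with $x$ and $t$.
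One of these is $Q^\circ$.
Since seams have negative slope, we may take $X$ large enough that no seam meets $E_{00}$ or $E_{hh}$.

Identify the plane with $z=1$ in $\reals^3$, and extend the sheets to linear functions of $(x,t,z)$.
Let $\A_0$ consist of the planes $z=0$, $x=az$ and $t=az$, for $a\in X$.
Its regions are the cones over the rectangles, again written $E_{ij}$, and their negatives.
In $L=\Po(\A_0,E_{00})$, the $E_{ij}$ are ordered componentwise, and
\[E_{ij}\le -E_{i'j'}\quad\text{if and only if}\quad ii'=jj'=0.\]
A poset of regions of rank three with a simplicial base region is a lattice~\cite[Section~3]{BEZ}, so $L$ is a lattice.

Let $\A$ be the arrangement in $\reals^4$ consisting of the hyperplanes $H\times\reals$ for $H\in\A_0$, and $y=\psi(x,t,z)$ for $\psi\in T$.
It has rank four.
Let $B$ be the region over $E_{00}$ and below all sheets.
Then
\[\Po(\A,B)=\set{(E,I):E\in L,\ I\in F(E)},\]
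ordered componentwise, and the pairs with $E=Q^\circ$ form an interval.
It remains to verify the hypotheses of Lemma~\ref{fibers} for $F_E=F(E)$.

\begin{lemma}
\label{interpolate}
Let $\Omega\subseteq\reals^3$ be defined by inequalities $f>0$, where each $f$ is a difference of two distinct sheets.
Then the regions of $\A_0$ meeting $\Omega$ form an order-convex subset of $L$.
\end{lemma}
\begin{proof}
We may assume there is at least one inequality.
Let $E_1<E<E_2$, and take $p_1\in\Omega\cap E_1$ and $p_2\in\Omega\cap E_2$.
For a generic choice, the segment $p_1p_2$ passes through a maximal chain of $[E_1,E_2]$.
So $\Omega$ meets $E$ whenever this interval is a chain.
This covers two rectangles in a common row or column.
It also covers $E_1=E_{i0}$ and $E_2=-E_{0j}$ with $i,j>0$, and the same case with the coordinates exchanged.
Up to the antipodal symmetry, two cases remain.

Suppose $E_1=E_{ij}$ and $E_2=E_{i'j'}$ with $i<i'$ and $j<j'$.
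Scale $p_1$ and $p_2$ into the plane $z=1$.
Then $E$ contains a point $p$ with $p_1\le p\le p_2$ in both coordinates.
Each $f$ is monotone or constant on this plane, so $p\in\Omega$.

Suppose instead that $E_1=E_{00}$ and $E_2=-E_{ij}$.
Scale $p_1$ and $p'=-p_2$ into the plane $z=1$.
Each $f$ is positive at $p_1$ and negative at $p'$, so it is not constant.
Its seam misses $E_{00}$, so $f$ is positive on all of $E_{00}$ and is decreasing in both coordinates.
In particular $(i,j)\ne(0,0)$.
If $E=-E_{kl}$, then $E_{kl}\ge E_{ij}$ contains a point $p\ge p'$, and $-p\in\Omega\cap E$.
If $E=E_{kl}$, then $k=0$ or $l=0$.
We can then let one coordinate tend to $-\infty$ within $E$, and every $f$ becomes positive.
\end{proof}

Below, facets are relatively open.
A facet of $E$ is \emph{lower} if its hyperplane belongs to $S(E)$, and \emph{upper} otherwise.

\begin{lemma}
\label{facets}
For each $E\in L$, the family $F(E)$ is a lattice.
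Each of its members has a least superset in $F(\Phi)$ for every upper facet $\Phi$ of $E$, and a greatest subset in $F(\Phi)$ for every lower facet $\Phi$.
\end{lemma}
\begin{proof}
The antipodal map complements sets of sheets and exchanges upper and lower facets.
So we may assume that $E$ is one of the rectangles.

First let $E=Q^\circ$.
Then $F(E)$ is an interval in the lattice $L(T)$.
For the top side, the least superset of $I$ is given by $(1,I)\vee(2,\emptyset)$.
For the bottom side, the greatest subset is given by $(1,I)\wedge(0,T)$.
If $\Phi$ is the left or right side, then by (b) the family $F(\Phi)$ is a chain from $\emptyset$ to $T$, and the assertion is clear.

Now let $E\ne Q^\circ$, and suppose that $k$ seams meet $E$.
No two of them meet in $E$, so they cut it into $k+1$ open pieces.
Choose a bounded open rectangle in $E$, with sides parallel to the axes, which meets all the pieces.
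Each of the $k$ seams meets this rectangle and has negative slope, so it crosses the rising open diagonal $Z$.
Thus $Z$ passes through all the pieces, say in the order $P_0,\dots,P_k$.
Hence $F(E)=F(Z)$, which is a lattice by Lemma~\ref{planar}.
Each $F(P_i)$ is a chain from $\emptyset$ to $T$.
An open convex set which meets two pieces meets all the pieces between them.

Let $\Phi$ be a facet not contained in $z=0$.
No two seams meet on $\Phi$, since their intersections outside $Q^\circ$ are vertices of the grid.
So the pieces bordering $\Phi$ are consecutive, say $P_a,\dots,P_b$, and $F(\Phi)=F(P_a)\cup\dots\cup F(P_b)$.
Let $I\in F(P_i)$.
If $a\le i\le b$, there is nothing to prove.
If $i<a$ and $I\subseteq K\in F(\Phi)$, then $\Omega(I,K)$ meets $P_i$ and some $P_j$ with $j\ge a$, so it meets $P_a$.
Therefore the least superset of $I$ in the chain $F(P_a)$ is least in $F(\Phi)$.
The same argument treats $i>b$, and treats greatest subsets.

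Finally, let $\Phi$ lie in $z=0$.
Then $\Phi$ is an upper facet and $E$ is one of the four corner quadrants.
Let $T_0$ be the set of sheets which are constant on $z=1$.
They all vanish on $\Phi$, so each member of $F(\Phi)$ contains all of $T_0$ or none of it.
For $I\in F(P_i)$, put $\hat I=I\cup T_0$ if $I$ meets $T_0$, and $\hat I=I$ otherwise.
It suffices to show that $\hat I\in F(\Phi)$.

Call a piece \emph{wide} if it contains a translate of an open sector.
The order of the sheets over a wide piece agrees with their order at a generic direction in that sector, except that the sheets in $T_0$ become tied.
This direction is a point of $\Phi$.
So over a wide piece $T_0$ is a consecutive block, and $\hat I\in F(\Phi)$.

The quadrants $E_{00}$ and $E_{hh}$ each consist of one wide piece.
In $E_{0h}$ and $E_{h0}$ the seams form disjoint rays, which occur in the order of their directions.
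A piece which is not wide therefore lies between two parallel seams.
By (c), it belongs to a run of pieces across which one sheet $\psi$ moves through the block $T_0$, and this run is flanked by two wide pieces.
Over one of these, $\psi$ lies immediately above the block.
The set $\hat I$ occurs over that wide piece, and hence lies in $F(\Phi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{completion}]
Condition (i) of Lemma~\ref{fibers} is part of Lemma~\ref{facets}.
Condition (ii) is Lemma~\ref{interpolate} applied to $\Omega(I,K)$.
For (iii), let $E'$ cover $E$, with common facet $\Phi$.
Then $F(\Phi)\subseteq F(E)\cap F(E')$.
If $I\in F(E)$, $K\in F(E')$ and $I\subseteq K$, the convex set $\Omega(I,K)$ meets $E$ and $E'$, and hence meets $\Phi$.
So the least superset of $I$ in $F(\Phi)$ is also least in $F(E')$.
Dually, the greatest subset of $K$ in $F(\Phi)$ is greatest in $F(E)$.
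\end{proof}

\begin{proof}[Proof of Theorems~\ref{realize} and~\ref{main}]
Propositions~\ref{sheets} and~\ref{completion} give Theorem~\ref{realize}.
Together with Proposition~\ref{tree}, this gives the first assertion of Theorem~\ref{main}.
Adding a new coordinate and its coordinate hyperplane raises the rank by one and multiplies the poset of regions by a two-element chain.
So the dimension is unbounded in every rank $n\ge4$.
Proposition~\ref{three} covers $n\le3$.
\end{proof}

\section{Comments and questions}
\label{comments}

\subsection*{Standard examples}
Suppose a lattice of regions of rank $n$ has elements $a_i,b_i$, for $1\le i\le k$, with $a_i\le b_j$ exactly when $i\ne j$.
Choose $H_i\in S(a_i)-S(b_i)$.
The join of a subset of the $a_j$ is separated from $B$ by $H_i$ exactly when the subset contains $a_i$.
Thus $H_1,\dots,H_k$ cut out $2^k$ regions, and $k\le n$.
In particular, the lattices of rank four in Theorem~\ref{main} contain no standard example of dimension five.

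\subsection*{The number of hyperplanes}
A tree with $M$ nodes produces at most $3M+2$ sheets and $O(M^4)$ hyperplanes.
By Proposition~\ref{tree}, our examples with $N$ hyperplanes have dimension at least $(1-o(1))\log_2\log_2N$.
We do not know the true rate of growth.
Is the dimension of a lattice of regions of fixed rank bounded by a power of $\log N$?

\subsection*{Semidistributivity}
Lattices of regions of simplicial arrangements are semidistributive~\cite{ReadingLattice}.
Our arrangements are not simplicial, since the region over $Q^\circ$ below all sheets has at least five facets, and the construction does not provide semidistributivity.
Is the dimension of a semidistributive lattice of regions bounded in terms of its rank?

\begin{thebibliography}{99}

\bibitem{BFR}
K. Baker, P. Fishburn and F. Roberts,
\textit{Partial orders of dimension 2},
Networks \textbf{2} (1972), 11--28.

\bibitem{BEZ}
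A. Bj\"orner, P. Edelman and G. Ziegler,
\textit{Hyperplane arrangements with a lattice of regions},
Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{Burling}
J. Burling,
\textit{On coloring problems of families of prototypes},
Ph.D. thesis, University of Colorado, 1965.

\bibitem{CH}
V. Chepoi and M. Hagen,
\textit{On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes},
J. Combin. Theory Ser. B \textbf{103} (2013), 428--467.

\bibitem{Edelman}
P. Edelman,
\textit{A partial order on the regions of $\reals^n$ dissected by hyperplanes},
Trans. Amer. Math. Soc. \textbf{283} (1984), 617--631.

\bibitem{FT}
S. Felsner and W. Trotter,
\textit{Dimension, graph and hypergraph coloring},
Order \textbf{17} (2000), 167--177.

\bibitem{Flath}
S. Flath,
\textit{The order dimension of multinomial lattices},
Order \textbf{10} (1993), 201--219.

\bibitem{KW}
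T. Krawczyk and B. Walczak,
\textit{On-line approach to off-line coloring problems on graphs with geometric representations},
Combinatorica \textbf{37} (2017), 1139--1179.

\bibitem{Pawlik}
A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. Trotter and B. Walczak,
\textit{Triangle-free geometric intersection graphs with large chromatic number},
Discrete Comput. Geom. \textbf{50} (2013), 714--726.

\bibitem{Poliakova}
D. Poliakova,
\textit{Order dimension beyond rank for simplicial hyperplane arrangements},
preprint, 2026, arXiv:2608.14092.

\bibitem{ReadingLattice}
N. Reading,
\textit{Lattice and order properties of the poset of regions in a hyperplane arrangement},
Algebra Universalis \textbf{50} (2003), 179--205.

\bibitem{ReadingDim}
N. Reading,
\textit{The order dimension of the poset of regions in a hyperplane arrangement},
J. Combin. Theory Ser. A \textbf{104} (2003), 265--285.

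\bibitem{ReadingChapter}
N. Reading,
\textit{Lattice theory of the poset of regions},
in Lattice Theory: Special Topics and Applications, Vol.~2, Birkh\"auser, 2016, 399--487.

\bibitem{Segovia}
A. Segovia,
\textit{Extremality in semidistributive lattices},
preprint, 2025, arXiv:2511.18540.

\end{thebibliography}
\end{document}
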